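\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=violet,citecolor=violet]{hyperref}

\def\logGm{\mathbf G_{\log}}
\def\Gm{\mathbf G_{\mathrm m}}
\def\Mbar{\overline{\mathcal M}}
\def\cM{\mathcal M}
\def\cR{\mathcal R}
\def\cO{\mathcal O}
\def\fX{\mathfrak X}
\def\ZZ{\mathbf Z}
\def\ev{\operatorname{ev}}
\def\ord{\operatorname{ord}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{warning}[theorem]{Warning}

\title[Curves of every genus in $\logGm$]{Curves of every genus in the logarithmic multiplicative group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ranganathan and Wise showed that the space of stable maps from rational curves to the logarithmic multiplicative group is the product of that group with the moduli space of curves. In genus $g$, the space of maps is a torsor over the logarithmic double ramification locus. We compute the order of this torsor in characteristic zero, for every genus and all contact orders, and so decide exactly when it is a product. For $g\geq3$ and $n$ nonzero contact orders the order is $2g-2+n$, or half of this if the contact orders are all odd. We determine the exceptions in genus one and two.
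\end{abstract}

\maketitle

\section{Introduction}

The divisor of a rational function on a curve leaves one scalar undetermined, and one may ask for a rule, varying algebraically with the curve, that fixes it. A function with $n$ distinct zeroes and poles on a curve of genus $g$ has $b=2g-2+n$ critical points away from them, and one can insist that the product of the critical values be $1$. This still leaves a $b$th root of unity. In genus $0$ there is a rule with no ambiguity. Ranganathan and Wise~\cite{RW} extended it to nodal curves, by identifying the space of stable maps to the logarithmic torus $\logGm$ with $\Mbar_{0,n}\times\logGm$. We find what replaces their theorem in every genus: \textit{from genus two onward, the product of the critical values can be improved by a square root at best.} Theorem~\ref{thm:main} is the exact statement, with genus one included, and Corollaries~\ref{cor:product} and~\ref{cor:group} give the consequences for the space of maps.

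In any genus, the maps to $\logGm$ with contact orders $c_1,\ldots,c_n$ form a $\logGm$-torsor over the space of maps up to translation. The least possible ambiguity is the order of this torsor. Suppose that no $c_i$ vanishes. For $g\geq2$ the order is $b$ or $b/2$. The value $b/2$ occurs when all the $c_i$ are odd, and in precisely two further families: $g=2$ with all $c_i\equiv4\pmod 8$, and $g=2$ with all $c_i\equiv8\pmod{16}$. For $g=1$ the order is an explicit divisor of $12$.

The space of maps up to translation is the logarithmic double ramification locus of Holmes~\cite{Ho} and Marcus--Wise~\cite{MW}. Ranganathan and Urundolil Kumaran~\cite{RUK} established the torsor structure in all genera and applied it to the Gromov--Witten theory of toric varieties. The number $b$ appears as a denominator in the formula of Buryak, Shadrin, Spitz and Zvonkine for a $\psi$ class on the double ramification cycle~\cite[Theorem~4]{BSSZ}. That formula is the cycle-theoretic form of our upper bound $b$. The contribution here is the exact order, and above all the lower bounds. The exceptions in genus two come from the absence of points of order $4$ on the theta divisor, a fact that Grant used to construct units~\cite{Gr}.

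For the lower bound with $g\geq2$, we tropicalize an equivariant function on the space of maps. Its weight is then distributed as a system of masses over the tropical curve. Moving a contracted elliptic tail defines an integer $\gamma$, and a sequence of test curves shows that the total mass is $b\gamma/2$. It then remains to decide when $\gamma$ can be odd. We do not treat positive characteristic. For the tori $\logGm^r$ our upper bounds apply in each coordinate, but we make no claim of sharpness when $r>1$.

\section{Groundwork on logarithmic torsors}

\subsection{Conventions} We work over an algebraically closed field of characteristic zero, with fine and saturated logarithmic structures. A map $S\to\logGm$ is a section of $M_S^{\rm gp}$, and a bar denotes its image in $\overline M_S^{\rm gp}$. A line bundle $L$ on $S$ induces a $\logGm$-torsor $L^{\log}$. We write line bundles additively, and $L\equiv L'$ means that their $\logGm$-torsors are isomorphic.

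\begin{lemma}\label{lem:extend}
Let $X$ be a logarithmically smooth algebraic stack, and let $j:X^\circ\to X$ be the locus where the logarithmic structure is trivial. A trivialization over $X^\circ$ of a line bundle $L$ on $X$ extends uniquely to a section of $L^{\log}$.
\end{lemma}

\begin{proof}
We have $M_X^{\rm gp}=j_\ast\cO_{X^\circ}^\ast$ by~\cite[Theorem~11.6]{Ka}.
\end{proof}

\subsection{Leading coefficients} Let $\pi:C\to S$ be a logarithmic curve with markings $p_i$ and cotangent lines $\psi_i$, and let $f$ be a section of $M_C^{\rm gp}$. In a local coordinate $z_i$ at $p_i$ we have $f=\ev_i(f)z_i^{c_i}v$. Here $c_i$ is the contact order, $\ev_i(f)\in M_S^{\rm gp}$, and $v$ is a unit equal to $1$ at $p_i$. Intrinsically, $\ev_i(f)$ is a section of $(c_i\psi_i)^{\log}$.

Suppose that a node persists over $S$, with branches $x$ and $y$. Then $C$ is determined by its partial normalization and by the smoothing parameter $\delta=z_xz_y\in M_S$, which maps to $0$ in $\cO_S$. To give $f$ on $C$ is to give $f$ on the partial normalization, with opposite contact orders $c$ at $x$ and $-c$ at $y$, such that
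\begin{equation}\label{eqn:glue}
\ev_y(f)=\ev_x(f)\,\delta^c .
\end{equation}
This follows by writing $f$ at the node as an element of $M_S^{\rm gp}$ times $z_x^c$ times a unit. A systematic theory of logarithmic gluing is developed in~\cite{HS}.

\subsection{An ambient space} Let $\mathbf{Div}$ parameterize stable logarithmic curves of type $(g,n)$, $n\geq1$, with a section $\beta$ of $\overline M_C^{\rm gp}$ that has zero contact orders and vanishes at $p_1$. By~\cite{MW}, this is an algebraic stack with a logarithmic structure, logarithmically \'etale over $\Mbar_{g,n}$. For $d\geq1$, let $\fX_d$ parameterize in addition line bundles $P$ on $C$ and $N$ on $S$, with an isomorphism
\[
dP\simeq\cO_C(\beta)+\pi^\ast N .
\]
Roots of line bundles lift uniquely along nilpotent thickenings. Therefore $\fX_d$ is smooth over $\mathbf{Div}$, and Lemma~\ref{lem:extend} applies to it. Over $\fX_d^\circ$ the curve is smooth and $\beta=0$. On the interior of each connected component of $\fX_d$, the order of $P$ in the Jacobians of the fibers is a constant divisor of $d$.

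\section{Maps from curves of genus $g$}

\subsection{The torsor of maps} Fix $n\geq1$ with $b=2g-2+n>0$, and integers $\Gamma=(c_1,\ldots,c_n)$ with sum zero. Let $\cM_{g,\Gamma}$ be the stack of stable logarithmic curves of type $(g,n)$ with a map $f$ to $\logGm$ of contact orders $\Gamma$. Such a map is unique up to translation. Thus $\cM_{g,\Gamma}$ is a $\logGm$-torsor over the stack $\cR_{g,\Gamma}$ of those logarithmic curves that admit such a map locally on the base~\cite[Section~1]{RUK}. The latter is the space $\mathbf{Div}_{g,\Gamma}(\cO)$ of~\cite{MW}, a Deligne--Mumford stack with a logarithmic structure. In genus zero it is $\Mbar_{0,n}$.

The leading coefficient at $p_i$ identifies $\cM_{g,\Gamma}$ with $(c_i\psi_i)^{\log}$. The class $\tau$ of the torsor therefore satisfies
\begin{equation}\label{eqn:tau}
\tau\equiv c_1\psi_1\equiv\cdots\equiv c_n\psi_n .
\end{equation}
We have $w\tau\equiv0$ exactly when there is a map $U:\cM_{g,\Gamma}\to\logGm$ with $U(tf)=t^wU(f)$. If $\Gamma\neq0$, put $d=\gcd(c_1,\ldots,c_n)$ and $c_i'=c_i/d$.

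\begin{theorem}\label{thm:main}
If $g=0$ or some $c_i$ is zero, then $\tau$ is trivial. Suppose that no $c_i$ is zero.
\begin{enumerate}
\item Let $g\geq2$. The order of $\tau$ is $b/2$ if all $c_i$ are odd, or if $g=2$ and all $c_i\equiv4\pmod8$, or if $g=2$ and all $c_i\equiv8\pmod{16}$. In every other case it is $b$.
\item Let $g=1$, and let $D$ be the greatest common divisor of $12$, of $\frac12\sum c_i'^2$, and of the differences $c_i'-c_j'$. The order of $\tau$ is $2D/\gcd(D,d)$ if
\begin{equation}\label{eqn:exceptional}
n\equiv2\pmod8\quad\text{and}\quad c_i\equiv2\pmod4\text{ for all }i .
\end{equation}
In every other case it is $D/\gcd(D,d)$.
\end{enumerate}
\end{theorem}

The upper bounds are proved in this section. The lower bound for $g=1$ is in Section~\ref{sec:one}, and the lower bound for $g\geq2$ occupies Sections~\ref{sec:slopes}--\ref{sec:parity}.

\subsection{The upper bounds} Let $\lambda$ be the Hodge line bundle, $\omega$ the relative dualizing sheaf, $\Lambda=\det R\pi_\ast$, and $\langle\ ,\ \rangle$ the Deligne pairing.

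\begin{proposition}\label{prop:upper}
The numbers in Theorem~\ref{thm:main} annihilate $\tau$.
\end{proposition}

\begin{proof}
If some $c_i$ vanishes, use~\eqref{eqn:tau}. If $g=0$, then $\psi_i$ is trivial on $\cM_{0,n}$ and Lemma~\ref{lem:extend} applies; this is the argument of~\cite{RW}.

In general, let $r$ divide $d$, and put $k_i=c_i/r$ and $P=\cO_C(\sum k_ip_i)$. Remove from $\overline f$ its contact orders and its value at $p_1$, and call the result $-\beta$. Then $f$ gives an isomorphism $rP\simeq\cO_C(\beta)+\pi^\ast N$, which is independent of $f$ once it is normalized along $p_1$. This defines a map $\cR_{g,\Gamma}\to\fX_r$. The markings are disjoint, so on $\cR_{g,\Gamma}$ we have
\[
p_i^\ast P=-k_i\psi_i,\qquad \Lambda(P)=\lambda-\sum\binom{k_i+1}{2}\psi_i,\qquad\langle P,P\rangle=-\sum k_i^2\psi_i .
\]
By Lemma~\ref{lem:extend}, an identity of line bundles on the interior of a connected component of $\fX_r$ gives a congruence on the preimage of that component in $\cR_{g,\Gamma}$.

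Where $P$ is trivial on the fibers, $P=\pi^\ast p_1^\ast P$ and $\Lambda(P)=\lambda+(1-g)p_1^\ast P$. Over such a component we obtain
\begin{equation}\label{eqn:theta}
k_i\psi_i\equiv k_j\psi_j,\qquad\sum\binom{k_i+1}{2}\psi_i+(g-1)k_1\psi_1\equiv0 .
\end{equation}
For $r=1$ this holds everywhere. Twice the second congruence reads $b\tau\equiv0$. If all $c_i$ are odd, the congruence itself reads $(b/2)\tau\equiv0$.

\smallskip\noindent\textit{Genus two.} Let $Q$ be a line bundle of fiberwise order exactly $4$ on a family of smooth curves of genus two. We claim that $\langle Q,Q\rangle=0$. On each fiber $Q+\omega$ has a unique effective divisor, and these form a divisor of class $Q+\omega-\pi^\ast\Lambda(Q+\omega)$. It contains no Weierstrass point. Indeed, if it were $x+y$ with $x$ a Weierstrass point, then $Q=\cO(y-x)$ and $4y\sim4x\sim2\omega$. Bicanonical divisors are invariant under the hyperelliptic involution, so $y$ would be a Weierstrass point and $2Q$ would be trivial.

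The Weierstrass divisor has class $3\omega-\pi^\ast\lambda$, and disjoint divisors have trivial pairing. Hence
\[
3\langle Q,\omega\rangle+3\langle\omega,\omega\rangle-6\Lambda(Q+\omega)-2\lambda=0 .
\]
We have $\langle\omega,\omega\rangle=12\lambda$ and $2\Lambda(Q+\omega)=2\lambda+\langle Q+\omega,Q\rangle$ by~\cite{De}, so $3\langle Q,Q\rangle=28\lambda$. Since $10\lambda=0$ on $\cM_2$~\cite{Vi}, the class $\langle Q,Q\rangle$ is killed by $15$. It is also killed by $4$, which proves the claim.

Now let $r$ be $4$ or $8$, with all $k_i$ odd. Then $\frac r2\langle P,P\rangle=0$ on $\fX_r^\circ$. This is clear where $\frac r2P$ is trivial on the fibers, and elsewhere it follows from the claim for $Q=\frac r4P$. Thus $\frac12\sum c_ik_i\psi_i\equiv0$. Subtracting this from~\eqref{eqn:theta} for the contact orders $c_i$ gives
\[
0\equiv\sum\frac{c_i+1-k_i}{2}\,c_i\psi_i+(g-1)\tau\equiv\frac b2\,\tau .
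\]

\smallskip\noindent\textit{Genus one.} Here $\psi_i\equiv\lambda$ and $12\lambda\equiv0$, so $\tau\equiv c_i\lambda$. Take $r=d$, and work over a component on which $P$ has order $e$. If $e=1$, then~\eqref{eqn:theta} gives $D\lambda\equiv0$, so $D/\gcd(D,d)$ kills $\tau$. If $e\geq4$, the Tate normal form of an elliptic curve with a point of order $e$ trivializes $\lambda$. If $e=3$, the coefficient $a_3$ in the normal form $y^2+a_1xy+a_3y=x^3$ trivializes $3\lambda$, and $3$ divides $c_i$. In both cases $\tau\equiv0$.

If $e=2$, the coefficient $a_4$ in $y^2=x^3+a_2x^2+a_4x$ trivializes $4\lambda$. Hence $2\tau\equiv0$, and $\tau\equiv0$ unless all $c_i\equiv2\pmod4$. In that case $\frac12\sum k_i^2\equiv n/2\pmod4$. As $P$ has no cohomology on smooth fibers, $0\equiv\Lambda(P)\equiv(1-n/2)\lambda$. So $\tau\equiv0$ unless~\eqref{eqn:exceptional} holds.
\end{proof}

\subsection{} We record what Theorem~\ref{thm:main} says about the two splittings in~\cite{RW}. The first consequence is immediate.

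\begin{corollary}\label{cor:product}
There is an isomorphism of torsors $\cM_{g,\Gamma}\simeq\cR_{g,\Gamma}\times\logGm$ if and only if $g=0$, or some $c_i=0$, or $g=1$ with $D\mid d$ and~\eqref{eqn:exceptional} false.
\end{corollary}

The union of the $\cM_{g,\Gamma}$ over all $\Gamma$ is a group over $\Mbar_{g,n}$, and it contains $\logGm$ as the subgroup of constant maps.

\begin{corollary}\label{cor:group}
Let $g\geq2$ and $n\geq2$. The $w$th power map of $\logGm$ extends to a homomorphism $\coprod_\Gamma\cM_{g,\Gamma}\to\logGm$ if and only if $2g-2+n$ divides $w$.
\end{corollary}

\begin{proof}
Necessity is the case $\Gamma=(2,\ldots,2,2-2n)$ of the theorem. For sufficiency, put $\omega_{\log}=\omega(\sum p_i)$. On $\fX_1^\circ$ there is a canonical isomorphism $\langle P,\omega_{\log}\rangle\simeq b\,p_1^\ast P$, which extends to the $\logGm$-torsors on $\fX_1$. The extension is compatible with tensor products, by the uniqueness in Lemma~\ref{lem:extend} for $\fX_1\times_{\Mbar_{g,n}}\fX_1$. When $P=\cO(\sum c_ip_i)$, residues trivialize $\langle P,\omega_{\log}\rangle$, additively in $\Gamma$. In this way $f\mapsto\ev_1(f)^b$ becomes a homomorphism to $\logGm$.
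\end{proof}

\begin{warning}
The stack $\cR_{g,\Gamma}$ may be disconnected, and the order of $\tau$ is not attained on all of its parts. For $g=2$ and $\Gamma=(2,-2)$ the order is $4$, but $\tau$ is trivial on the locus where $f$ is a square.
\end{warning}

\section{Elliptic curves}\label{sec:one}

From now on no $c_i$ is zero. In genus one, $c_1'$ is prime to $D$, and $D$ is odd if~\eqref{eqn:exceptional} holds. The next proposition therefore completes part~(2) of Theorem~\ref{thm:main}.

\begin{proposition}
Let $g=1$ and $w\tau\equiv0$. Then $D$ divides $wc_1$. If~\eqref{eqn:exceptional} holds, then $4$ divides $wc_1$.
\end{proposition}

\begin{proof}
For the first assertion let $r\in\{2,3,4\}$ divide $D$, and for the second let $r=4$. In both cases every $c_i'$ is prime to $r$, and we must show that $r\mid wc_1$. Let $E$ be an elliptic curve with an automorphism $\rho$ of order $r$, acting on tangent vectors by $\zeta$. Let $\eta=0$ in the first case, and let $\eta$ be the nonzero fixed point of $\rho$ in the second. Then $\rho$ acts on
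\[
A=\Big\{(p_i)\in E^n:\sum c_i'p_i=\eta\Big\}\Big/E,
\]
which is a torsor under an abelian variety. Trivializing $\psi_1$ by an invariant differential turns a section of $(wc_1\psi_1)^{\log}$ into a unit $u$ on the complement of the diagonals $\Delta_{ij}\subset A$. It satisfies $\rho^\ast u=\zeta^{-wc_1}u$. Comparing leading terms, the order of $u$ at any fixed point of $\rho$ is congruent to $-wc_1$ modulo $r$. If $n=2$, then $D=1$, so we are in the second case; here $A$ is a point and we are done. Assume $n\geq3$.

Let $\epsilon_i$ be the standard basis of $\ZZ^n$. The divisor $\Delta_{ij}$ is a disjoint union of $k^2$ translates of an abelian subvariety, where $k$ is the divisibility of $\epsilon_i-\epsilon_j$ in $\ZZ^n/\ZZ c'$. If $\epsilon_i-\epsilon_j=k\chi+mc'$, then $k$ is prime to $m$ and divides $mc_l'$ for $l\neq i,j$. So $k$ is prime to $r$. The components form a torsor under $E[k]$, so $\rho$ fixes one of them and permutes the others freely.

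Write $\operatorname{div}u$ as a sum of $\rho$-invariant divisors, one supported on each $\Delta_{ij}$. Let $y_{ij}$ be the average coefficient of the corresponding summand on the $k^2$ components. Its denominator is prime to $r$, and it is congruent modulo $r$ to the coefficient of the fixed component. So at a fixed point $p$,
\[
\ord_pu\equiv\sum_{i<j,\ p_i=p_j}y_{ij}\pmod r .
\]
The divisor $\sum y_{ij}\Delta_{ij}$ is numerically trivial. Take its degree on a translate of the curve $z\mapsto(x_iz)$, where $x\in\ZZ^n$ and $\sum c_i'x_i=0$. We find that $\sum y_{ij}(x_i-x_j)^2$ vanishes on this hyperplane. Thus
\[
\sum_{i<j}y_{ij}(x_i-x_j)^2=\Big(\sum c_i'x_i\Big)\Big(\sum h_ix_i\Big),\qquad\sum h_i=0 .
\]
Comparing coefficients gives
\[
\sum_{j\neq i}y_{ij}=c_i'h_i,\qquad-2y_{ij}=c_i'h_j+c_j'h_i,\qquad Y:=\sum_{i<j}y_{ij}=\tfrac12\sum c_i'h_i .
\]
In particular, the $h_i$ have denominators prime to $r$.

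In the first case, the order at the origin is congruent to $Y$, and the $c_i'$ are congruent to each other modulo $r$. If $r=3$ this gives $Y\equiv0$. If $r$ is even, the $h_i$ have the same parity, so $h=\kappa c'+2h'$ with $\sum h_i'=0$. Then $Y=\kappa\cdot\frac12\sum c_i'^2+\sum c_i'h_i'\equiv0\pmod r$.

In the second case, use the fixed point with $p_i=\eta$ and all other coordinates zero. The order there is congruent to $Y-c_i'h_i$. Hence $c_i'h_i$ has a value $\kappa$ modulo $4$ that is independent of $i$, and $h=\kappa c'+4h'$ with $\sum h_i'=0$. It follows that $Y\equiv\kappa n/2\equiv\kappa\pmod4$, so the order is divisible by $4$.
\end{proof}

\section{Slopes and masses}\label{sec:slopes}

\subsection{Relations} A \emph{relation} of type $(a_1,\ldots,a_n)$ is a section $u$ of $(\sum a_i\psi_i)^{\log}$ over a connected component of $\cR_{g,\Gamma}$. Its \emph{mass} is
\[
\mu=\sum a_i/c_i .
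\]
If $w\tau\equiv0$, then every component carries a relation of type $(wc_1,0,\ldots,0)$ and mass $w$.

At a geometric point of $\cR_{g,\Gamma}$, the lattice $\overline M^{\rm gp}$ is generated by the lengths $\ell_q=\overline\delta_q$ of the nodes. Up to torsion, the only identities among these say that the increments of $\overline f$ given by~\eqref{eqn:glue} add up to zero around each cycle of the dual graph~\cite{MW}.

Call a node \emph{contracted} if $f$ has contact order zero on its branches, and \emph{free} if it is contracted or separating. The length of a free node $q$ occurs in no identity, so it has a well-defined integer coefficient $s_q$ in $\overline u$. We call $s_q$ the \emph{slope} at $q$. It is constant in any connected family in which $q$ persists.

On a family with only free nodes, the logarithmic structure comes from $\Mbar_{g,n}$, and $u$ gives an isomorphism of line bundles
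\begin{equation}\label{eqn:degree}
\sum a_i\psi_i=\sum_qs_q[q],
\end{equation}
where $[q]$ is the boundary line bundle of the node. For a persistent node with branches $x$ and $y$, it is $-\psi_x-\psi_y$. In our one-parameter families the total space is smooth at each isolated node, and then $[q]$ is the point of the base below $q$.

\subsection{Masses of subcurves} A \emph{block} is a maximal connected subcurve whose internal nodes are all contracted. The function $\overline f$ has a single value on the vertices of each block $B$. Rationally, the differences of these values can replace the lengths of the noncontracted nodes, and the cycle identities become tautologies. So there are unique rational numbers $\mu_B$ with sum $\mu$ such that
\begin{equation}\label{eqn:mass}
\overline u=\sum_i\frac{a_i}{c_i}\,\overline f(B_i)-\sum_B\mu_B\overline f(B)+\sum_{q\text{ contracted}}s_q\ell_q ,
\end{equation}
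where $B_i$ is the block containing $p_i$. We call $\mu_B$ the mass of $B$. When blocks merge under generization, their masses add. Hence the mass of a union of blocks is constant in any connected family in which the nodes bounding it persist.

If $\Gamma=r\Gamma_0$, the map $F\mapsto F^r$ sends $\cR_{g,\Gamma_0}$ to $\cR_{g,\Gamma}$. Pulling back a relation preserves its type and slopes, and multiplies all masses by $r$.

\subsection{Cutting} We will cut curves at separating nodes, and also at the following pair of nodes. Suppose that $\Gamma=r\Gamma_0$ and that the first entry of $\Gamma_0$ is $m\geq2$. Let $\Gamma_0^+$ be obtained by replacing this entry with $(1,m-1)$, at markings $x$ and $y$. Let $V$ be $\mathbf P^1$ with a function $F_0$ of divisor $mp_1-x_0-(m-1)y_0$. Fix an $r$th root of unity $\theta$, the \emph{twist}. Given $(C',F)$ in $\cM_{g-1,\Gamma_0^+}$, glue $x$ to $x_0$ and $y$ to $y_0$, with smoothing parameters satisfying
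\begin{equation}\label{eqn:twist}
\frac{\ev_x(F)}{\ev_{x_0}(F_0)}\,\delta_x=\theta\,\frac{\ev_y(F)}{\ev_{y_0}(F_0)}\,\delta_y^{m-1}.
\end{equation}
By~\eqref{eqn:glue}, the function $F^r$ and a translate of $F_0^r$ glue to a map $f$ with contact orders $\Gamma$. Intrinsically, $\theta$ is the monodromy of an $r$th root of $f$ around the new cycle.

\begin{lemma}\label{lem:cut}
Let $u$ be a relation.
\begin{enumerate}
\item Cut a curve at a separating, noncontracted node $q$, and hold one side fixed. Then $u$ induces a relation for the other side, with type $s_q$ at the new marking.
\item In the construction above, $u$ induces a relation for $C'$ of type $(0,s,a_2,\ldots,a_n)$, for some integer $s$. The mass of $V$ is $a_1/c_1-s/(r(m-1))$.
\end{enumerate}
The induced relation has the same slopes as $u$ at the free nodes of the glued curve. It gives the same masses to blocks, where in \textup{(2)} we use the contact orders $r\Gamma_0^+$.
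\end{lemma}

\begin{proof}
Adjoin the smoothing parameters, and the parameters of the fixed side, to the logarithmic structure on the base of the moving side. In~(2), equation~\eqref{eqn:twist} expresses $\delta_x$ through $\delta_y$. So in both cases the new group $M^{\rm gp}$ is the product of the old one, the lattice of the fixed side, and one generator $\delta$, namely $\delta_q$ or $\delta_y$.

Let $s$ be the exponent of $\delta$ in $u$, and let $u'$ be the component of $u$ in the old group. Since $\delta$ scales linearly with the coordinate at its branch, $u'$ is a relation with type $s$ there. In~(2) the glued curve does not depend on the coordinate at $x$, so the type at $x$ is zero. By~\eqref{eqn:glue}, $s\overline\delta$ is $s/c$ times the increment of $\overline f$ across the node, where $c$ is the contact order. Adding it to~\eqref{eqn:mass} for $u'$ cancels the term of the new marking and leaves the masses on the moving side unchanged. The mass of $V$ is the difference of the total masses.
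\end{proof}

\section{The mass formula}\label{sec:mass}

\subsection{Links and cores} A \emph{link of order $e$} is a two-pointed curve $(E,0,z)$, where $E$ is an elliptic curve and $z$ has order $e$. For $z=0$ we mean the stable limit, a two-pointed rational curve with $E$ attached as a contracted tail. The links of a given order form a connected family. A link can be inserted on any leg or separating edge whose contact order is divisible by $e$. If it is inserted on the $i$th leg so that it carries the marking $p_i$, we call it \emph{outermost}.

A \emph{core} is a curve in $\cR_{1,\Gamma}$ with a smooth component $E$ of genus one. After retracting the markings to $E$, the class $\eta=\sum c_i'p_i$ is killed by $d$. The core is \emph{primitive} if $\eta$ has order $d$. For example, take a rational curve and insert a link of order $e$ where the contact order is $c$. The result is primitive if $e=|c|$. If it is primitive for $e$, then it is primitive for every multiple of $e$ dividing $c$.

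The primitive cores form a connected family. Indeed, the pairs $(E,\eta)$ do, the solutions of $\sum c_i'p_i=\eta$ in $E^n$ are connected, and so is the set of stable curves retracting to a given solution.

For $g\geq2$, let $Z_{g,\Gamma}$ be the connected component of $\cR_{g,\Gamma}$ that contains the primitive cores with $g-1$ contracted elliptic tails attached. Let $u$ be a relation on $Z_{g,\Gamma}$. The nodes attaching these tails all have the same slope $s_0$. Place one tail as an outermost link of order one on the $i$th leg, and define $\gamma_i$ by writing the mass of that link as
\begin{equation}\label{eqn:gamma}
\gamma_i-s_0/c_i .
\end{equation}

\begin{proposition}\label{prop:mass}
Let $g\geq2$ and let $u$ be a relation on $Z_{g,\Gamma}$. The $\gamma_i$ are all equal to one integer $\gamma$, and $\mu=b\gamma/2$.
\end{proposition}

We call $\gamma$ the \emph{exponent} of $u$. It is read off at a single marking. So cutting off a rational subcurve does not change it, provided that one of the old markings remains and that primitive cores of the smaller curve give primitive cores of the larger. The proof of the proposition takes the rest of this section.

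\subsection{Moving a tail}

\begin{lemma}\label{lem:tails}
If $g\geq3$ or $d=1$, then $s_0=0$, and two tails placed as consecutive links have equal masses. If $g=2$, then the $\gamma_i$ are equal to one integer $\gamma$.
\end{lemma}

\begin{proof}
Under the first hypothesis two elliptic tails are available, since for $d=1$ the core may itself have one. Bring them together into a contracted tail of genus two, and let it vary over $\Mbar_{2,1}$. The class $\psi$ and the two boundary classes of this space are linearly independent~\cite[Theorem~2.2]{AC}. By~\eqref{eqn:degree}, both $s_0$ and the slope at the node attaching the genus two tail vanish.

Now cut out the two consecutive links. Let the induced relation have type $(a,a')$, and let $s$ be the slope between the links. Attach both tails to one rational component and move them over $\Mbar_{0,4}$. Then~\eqref{eqn:degree} gives $a+a'=2s$, which says that the two masses agree.

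Let $g=2$. For $\Gamma=\pm(1,-1)$ the second assertion follows from the first. Otherwise there are smooth primitive cores $(E,p_1,\ldots,p_n)$, and we move the tail along $E$. In this family $\psi_i=\cO(p_i)$, and the node of the tail has class $\cO(-\sum p_i)$. Over $p_i$ there is an isolated node, of slope $s_i$ say, cutting off a link of mass $(a_i-s_i)/c_i$. Hence~\eqref{eqn:degree} says that
\[
\sum h_ip_i\sim0,\qquad h_i=a_i-s_i+s_0=c_i\gamma_i .
\]
The integers $h_i$ do not depend on the core, so this holds on the whole coset $\{\sum c_i'p_i=\eta\}$. It follows that $h=kc'$ for an integer $k$ with $k\eta=0$. As $\eta$ has order $d$, we get $\gamma_i=k/d\in\ZZ$.
\end{proof}

\subsection{Moving a link past a vertex} Let $n=3$ and $\Pi=c_1'c_2'c_3'$, so that $\sum c_k'^3=3\Pi$. Fix $(E,\eta)$ with $\eta$ of order $d$. Let $X_k=\{z\in E:c_k'z=\eta\}$, a set with $c_k'^2$ elements, and regard $X_1$, $X_2$ and $X_3$ as disjoint. For $z\in X_k$, inserting $(E,0,z)$ on the $k$th leg of a three-pointed $\mathbf P^1$ gives a primitive core. We call this $\mathbf P^1$ the \emph{vertex}.

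\begin{lemma}\label{lem:vertex}
Let $u$ be a relation on the component of $\cR_{1,\Gamma}$ containing the primitive cores, and let $\nu(z)$ be the mass of the vertex in the core given by $z$. Then
\begin{equation}\label{eqn:vertex}
\sum_kc_k'\sum_{z\in X_k}\nu(z)=\Pi\mu .
\end{equation}
If $d=1$, let $t_k$ be the mass of the link given by $0\in X_k$, and $s_0$ the slope at its tail. Then
\begin{equation}\label{eqn:lantern}
\sum_kc_kt_k=-s_0 .
\end{equation}
\end{lemma}

\begin{proof}
For $z\in X_k$, let $s_k(z)$ be the slope between the vertex and the link. By Lemma~\ref{lem:cut}, $s_k(z)=a_k+c_k(\nu(z)-\mu)$. If $d=1$, moving a tail along the vertex gives $\sum a_k=\sum s_k(0)-s_0$, which is~\eqref{eqn:lantern}.

Next use the complete curve $\{\sum c_i'p_i=\eta\}\subset E^3/E$. For $\{i,j,k\}=\{1,2,3\}$, the points $p_i$ and $p_j$ meet transversally at parameters indexed by $X_k$. If $d>1$ there is no triple collision, and~\eqref{eqn:degree} gives
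\[
\sum_ia_i(c_j'^2+c_k'^2)=\sum_k\sum_{z\in X_k}s_k(z).
\]
If $d=1$, the three parameters $0\in X_k$ coincide, and give one isolated node of slope $s_0$. Each $\deg\psi_i$ is then smaller by one, and adding the equation for the moving tail restores the displayed formula. Substitute for $s_k(z)$ and use $c_j'^2+c_k'^2-c_i'^2=-2c_j'c_k'$. This yields $\sum_kc_k'\sum_z(\nu(z)-\mu)=-2\Pi\mu$, which is~\eqref{eqn:vertex}.
\end{proof}

\subsection{Two markings}\label{sec:two} Let $g=2$ and $\Gamma=(e,-e)$ with $e>0$. Write $[e_1,e_2]$ for a chain of two links of orders $e_1$ and $e_2$, carrying $p_1$ and $p_2$ respectively. Write $s(e_1,e_2)$ for the slope between them.

For $e$th roots of unity $\zeta,\xi\neq1$, take $\mathbf P^1$ with $p_1=0$, $p_2=\infty$ and $f=z^e$, and identify $1\sim\zeta$ and $y\sim\xi y$. As $y$ varies, this gives a complete family $H(\zeta,\xi)$ in $\cR_{2,\Gamma}$ with only free nodes. Up to reparameterization it is unchanged by inverting $\zeta$ or $\xi$. The fibers at $y=0$ and $y=\infty$ are limits of the two chains of links of orders $\ord\zeta$ and $\ord\xi$, as one sees on the Tate curve.

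When one branch of each node collides at a point $x_0$, and the other branches are at distinct points $x_1$ and $x_2$, the fiber is $\mathbf P^1$ with a contracted rational curve attached at these three points. Call it $T(x_0,x_1,x_2)$. It lies in $H(x_1/x_0,x_2/x_0)$, with the persistent nodes at $x_1$ and $x_2$. It is symmetric in the three points, so it lies in two further families as well.

\begin{lemma}\label{lem:two}
The component $Z_{2,(e,-e)}$ contains every chain $[e_1,e_2]$ with $\operatorname{lcm}(e_1,e_2)=e$. Every relation on it satisfies $\mu=2\gamma$, and $s(e,e')=s(e',e)$ for all $e'\mid e$.
\end{lemma}

\begin{proof}
For $e=1$ this follows from Lemma~\ref{lem:tails}. Let $e=rm$ with $m>1$, and let $\zeta_e$ be a primitive $e$th root of unity. The point $\zeta_et$ of the Tate curve $\Gm/t^{m\ZZ}$ has order $e$. The limit of this link is a \emph{bigon}: two rational curves $V\ni p_1$ and $V'\ni p_2$, joined by two arms with contact orders $r$ and $r(m-1)$. Let $\theta$ be its twist.

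Let $\mathcal B$ be the connected family obtained by gluing $V$, with twist $\theta$, to the cores with contact orders $(1,m-1,-m)$. It contains the bigon followed by $(E,0,z)$, for each $z\in E[m]$. Taking $z=0$ shows that $\mathcal B$ lies in $Z_{2,\Gamma}$. Hence so do the chains $[e,e']$ with $e'\mid m$. Define $\mathcal B'$ from the same bigon by keeping $V'$ in place of $V$. Let $\nu$ be the mass of $V$ along $\mathcal B$, and $\nu'$ the mass of $V'$ along $\mathcal B'$.

The family $\mathcal B$ also contains the bigons with a link inserted in an arm, where $z=0$ on the first arm or $z\in E[m-1]$ on the second. Since the twist is intrinsic, these curves lie in $\mathcal B'$ too. On them the inserted link has mass $\mu-\nu-\nu'$. Cut off $V$ by Lemma~\ref{lem:cut} and apply~\eqref{eqn:lantern}. By~\eqref{eqn:gamma} it reads $e(\mu-\nu-\nu')-e(\gamma+s_0/e)=-s_0$, so
\begin{equation}\label{eqn:sum}
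\nu+\nu'=\mu-\gamma .
\end{equation}

Let $t(z)=(s(e,\ord z)-a_2)/e$ and $t'(z)=(a_1-s(\ord z,e))/e$. These are the masses of $(E,0,z)$ when it follows, or precedes, a link of order $e$. Equation~\eqref{eqn:vertex} reads
\[
\big(1+(m-1)^3\big)\nu'-m\sum_{z\in E[m]}\big(\mu-\nu-t(z)\big)=-m(m-1)(\mu-\nu),
\]
or equivalently
\begin{equation}\label{eqn:bigon}
\sum_{z\in E[m]}t(z)=(m^2-m+1)(\mu-\nu)-(m^2-3m+3)\nu' .
\end{equation}
The family $\mathcal B'$ gives the same formula for $t'$, with $\nu$ and $\nu'$ exchanged. Adding the two and using~\eqref{eqn:sum}, we obtain
\[
\sum_{z\in E[m]}\big(t(z)+t'(z)\big)=2m^2\gamma+2(m-1)(\mu-2\gamma).
\]
By~\eqref{eqn:gamma} this holds for $m=1$ as well.

Let $J(e)$ be the number of points of $E$ of order $e$, and let $\phi$ be Euler's function. At such a point $t+t'=\mu$. M\"obius inversion therefore gives
\[
J(e)\mu=2J(e)\gamma+2\phi(e)(\mu-2\gamma).
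\]
Since $J(e)\geq3\phi(e)$, we conclude that $\mu=2\gamma$. The sum over $E[m]$ is now $m^2\mu$ for every $m\mid e$. Hence $t+t'=\mu$ on all of $E[e]$, which is the asserted symmetry.

It remains to treat the chains in which neither order divides the other. Such a chain degenerates into $H(\zeta,\xi)$, where $\zeta$ and $\xi$ have orders $e_1$ and $e_2$. No $\zeta\xi^j$ equals $1$, and the curve $T(1,\zeta\xi^j,\xi^{-1})$ lies in both $H(\zeta\xi^j,\xi)$ and $H(\zeta\xi^{j+1},\xi)$. Some $\zeta\xi^j$ has order $e$, so the chain is connected to $[e,e_2]$.
\end{proof}

\subsection{Three markings} Let $g=2$ and $n=3$, and let $u$ be a relation on $Z_{2,\Gamma}$. For $z\in X_k$, insert $(E,0,z)$ as the outermost link on the $k$th leg of a primitive core. The result lies in $Z_{2,\Gamma}$: take the core to be the vertex with a link on the same leg, and apply Lemma~\ref{lem:two}. The slope $s$ at the node attaching the link does not depend on the core. Define the integer
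\[
\sigma(z)=s-a_k+\gamma c_k ,
\]
so that the link has mass $\gamma-\sigma(z)/c_k$.

\begin{lemma}\label{lem:three}
We have $\mu=5\gamma/2$, and $\sigma$ is constant on $X=X_1\sqcup X_2\sqcup X_3$.
\end{lemma}

\begin{proof}
Fix $z'\in X_k$, cut off its link, and apply Lemma~\ref{lem:vertex} to the core, which has mass $\mu-\gamma+\sigma(z')/c_k$. If $z\in X_l$ with $l\neq k$, then both links are outermost, and
\[
\nu(z)=\mu-2\gamma+\sigma(z)/c_l+\sigma(z')/c_k .
\]
If $z\in X_k$, the two links form a chain. Let $e$ be the least common multiple of their orders. A link of order $e$ on this leg makes a primitive core. So by Lemma~\ref{lem:two}, rescaled by $|c_k|/e$, the chain has mass $2\gamma$, and $\nu(z)=\mu-2\gamma$.

Substitute these values in~\eqref{eqn:vertex}. Since $2\Pi-c_k'^3=-c_k'\cdot|X\smallsetminus X_k|$, the result is
\[
\sum_{z\in X\smallsetminus X_k}\big(\sigma(z')-\sigma(z)\big)=d\,\Pi\,(2\mu-5\gamma).
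\]
The right side does not depend on $z'$. It is nonnegative, by taking $z'$ where $\sigma$ is largest, and nonpositive, by taking $z'$ where $\sigma$ is smallest. So it vanishes. A maximum of $\sigma$ on one leg is therefore attained at all points of the other two legs, and then everywhere.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:mass}} Let $g=2$. We have treated $n\leq3$, and proceed by induction on $n$. Choose $i\neq j$ with $c=c_i+c_j\neq0$. Take a rational component $V_1$ carrying $p_i$ and $p_j$, and another, $V_2$, carrying the other markings. Join them through a chain $[|c|,1]$. Cut off $V_1$, or $V_2$, or $V_2$ and then $V_1$. This gives relations with $n-1$, $3$ and $2$ markings. A link of order $|c|$ makes a primitive core in each case, so all three have exponent $\gamma$. Masses are additive, so
\[
\mu=\frac{n+1}{2}\gamma+\frac52\gamma-2\gamma=\frac{n+2}{2}\gamma .
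\]

For $g\geq3$ we use induction on $g$. Cut off an outermost link of order one on the $i$th leg. By Lemma~\ref{lem:tails} it has mass $\gamma_i$, and the induced relation on $Z_{g-1,\Gamma}$ has exponent $\gamma_i$. Thus $\gamma_i$ is an integer, and $\mu=\gamma_i+(b-2)\gamma_i/2=b\gamma_i/2$ for every $i$. \qed

\section{The last factor of two}\label{sec:parity}

For $g\geq2$, Propositions~\ref{prop:upper} and~\ref{prop:mass} show that the order of $\tau$ is $b$ or $b/2$. It remains to decide when the exponent can be odd. The delicate case is genus two with two markings.

\begin{lemma}\label{lem:parity}
Let $e\geq2$ be a power of $2$, and let $u$ be a relation on $Z_{2,(e,-e)}$ with $e\mid a_1$. For $e'\mid e$ put $\sigma_{e'}=s(e,e')-(a_1+a_2)/2$. These numbers are integers. If $e=2$ then $\gamma$ is even, and if $e\geq4$ then
\[
\gamma-\frac{3e}{8}\,\sigma_e\in2\ZZ .
\]
\end{lemma}

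\begin{proof}
Since $\mu=2\gamma$, we have $(a_1+a_2)/2=a_2+e\gamma$. So the $\sigma_{e'}$ are integers, and $t(z)=\gamma+\sigma_{\ord z}/e$. In particular $\sigma_1=s_0$. Equations~\eqref{eqn:sum} and~\eqref{eqn:bigon} with $m=e$ give
\begin{equation}\label{eqn:parity}
(e-1)\gamma-\frac1e\sum_{z\in E[e]}\sigma_{\ord z}=2(e-1)\nu .
\end{equation}
The right side is an even integer by Lemma~\ref{lem:cut}(2). We will compute the sum from the families $H(\zeta,\xi)$ in which $\zeta$ or $\xi$ is a primitive $e$th root of unity. Let $\alpha(\zeta|\xi)$ be the slope at the persistent node $1\sim\zeta$. The other persistent node then has slope $\alpha(\xi|\zeta)$.

We first show that $\alpha(\zeta|\xi)=s_0/12$ when $\xi$ is primitive. The curve $T(1,\xi,\zeta)$ gives $\alpha(\zeta|\xi)=\alpha(\zeta\xi^{-1}|\xi)$ for $\zeta\neq1,\xi$, so we may take $\zeta=\xi$. At $y=1$, both pairs of branches collide. The fiber is $\mathbf P^1$ with a contracted curve $K$ of genus one attached at $1$ and $\xi$, and the persistent nodes are nonseparating nodes of $K$. Move $K$ along the nonseparating boundary of $\Mbar_{1,2}$, until our node is the node of a singular elliptic tail. This tail is attached with slope $s_0$. Letting it vary in a pencil of plane cubics, we get $12\alpha(\xi|\xi)-s_0=0$ from~\eqref{eqn:degree}.

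We also need the two nodes attaching $K$. Fix a smooth $K$ and move one of its two special points along it. Equation~\eqref{eqn:degree} shows that their slopes add up to $s_0$.

Now fix a primitive $\zeta$. Put $\beta(\xi)=2\alpha(\zeta|\xi)$ for $\xi\neq1$, and $\beta(1)=s_0$. Thus $\beta=s_0/6$ on primitive roots. On $H(\zeta,\xi)$, the classes $\psi_1$ and $\psi_2$ have degree $1$, and each persistent node has $\deg[q]=-4$. Besides the nodes over $y=0$ and $y=\infty$, there are four isolated nodes, over $y=1,\ \zeta\xi^{-1},\ \zeta,\ \xi^{-1}$. The slopes of the first two add up to $\beta(\zeta\xi^{-1})$, and those of the last two add up to $\beta(\zeta\xi)$. For distinct values of $y$ this follows from the symmetry of the curves $T$, and for coincident values it is the previous paragraph. Using the symmetry of $s$, equation~\eqref{eqn:degree} becomes
\[
2\sigma_{\ord\xi}=2\beta(\xi)+s_0/3-\beta(\zeta\xi)-\beta(\zeta\xi^{-1}).
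\]
If $\xi\neq1$ is not primitive, then $\zeta\xi^{\pm1}$ are primitive, so $\sigma_{\ord\xi}=\beta(\xi)$. This also holds for $\xi=1$. If $\xi$ is primitive, then $\zeta\xi^{\pm1}$ are not, and so
\begin{equation}\label{eqn:handles}
2\sigma_e=2s_0/3-\sigma_{\ord(\zeta\xi)}-\sigma_{\ord(\zeta\xi^{-1})}.
\end{equation}

For $e=2$ this gives $\sigma_2=-2s_0/3$. The sum in~\eqref{eqn:parity} is then $-s_0$, a multiple of $12$, so $\gamma$ is even.

For $e\geq4$, take $\xi=\zeta^j$ with $j\equiv1\pmod4$. Then $\zeta\xi$ has order $e/2$, while $\zeta\xi^{-1}$ takes every order dividing $e/4$. By~\eqref{eqn:handles}, $\sigma_{e'}=s_0$ for all $e'\mid e/4$, and $\sigma_{e/2}=-s_0/3-2\sigma_e$. Therefore
\[
\sum_{z\in E[e]}\sigma_{\ord z}=\frac{e^2}{16}\big(s_0+3\sigma_{e/2}+12\sigma_e\big)=\frac{3e^2}{8}\sigma_e ,
\]
and~\eqref{eqn:parity} gives the assertion.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
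Let $g\geq2$, and suppose that $\tau$ has order $b/2$ and that some $c_i$ is even. We must show that $g=2$, and that the $c_i$ all have $2$-adic valuation $2$ or all have valuation $3$.

Every component of $\cR_{g,\Gamma}$ carries a relation of mass $b/2$ with $c_i\mid a_i$ for all $i$. Divide $\Gamma$ by the odd part of $d$ and pull back. This multiplies the mass by an odd number. We may thus assume that $d$ is a power of $2$, and that $u$ is a relation on $Z_{g,\Gamma}$ with $c_i\mid a_i$ for all $i$ and with odd exponent $\gamma$.

Suppose that $g\geq3$. After reordering and possibly inverting $f$, let $c_1$ be even and positive. Apply Lemma~\ref{lem:cut}(2) with $r=1$ and $m=c_1$. The bigon is a limit of links of order $c_1$, so we obtain a relation on $Z_{g-1,\Gamma^+}$ whose exponent, read at $p_2$, is still $\gamma$. By Proposition~\ref{prop:mass} it has mass $(b-1)\gamma/2$. So $V$ has mass
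\[
\gamma/2=a_1/c_1-s/(c_1-1).
\]
The right side has odd denominator, a contradiction. Hence $g=2$.

Suppose next that $c_i$ is even and $c_j$ is odd, so that $n\geq3$. Cut off a three-pointed rational component carrying $p_i$ and $p_j$. By Proposition~\ref{prop:mass} it has mass $\gamma/2$. By Lemma~\ref{lem:cut} this equals $a_i/c_i+a_j/c_j-s/(c_i+c_j)$ for an integer $s$, and again the denominator is odd. Hence all the $c_i$ are even.

Fix $i$, and let $e$ be the largest power of $2$ dividing $c_i$. A link of order $e$ on the $i$th leg makes a primitive core. Place a chain $[e,1]$ on this leg, cut off the rational component if there is one, and pull back to $Z_{2,(e,-e)}$. The resulting relation has odd exponent $\gamma|c_i|/e$. The two entries of its type are $a_i$ and $a_i-2\gamma c_i$, both divisible by $e$. By Lemma~\ref{lem:parity}, either $e=4$ and $\sigma_e$ is even, or $e=8$ and $\sigma_e$ is odd.

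Finally, suppose that $e=4$ for $c_i$ and $e=8$ for $c_j$, so that $d=4$ and $n\geq3$. If $n>3$, cut off a rational component carrying the other markings, and divide $(c_i,c_j,-c_i-c_j)$ by the odd part of its greatest common divisor. Primitive cores for the new triple are primitive for $\Gamma$, so the exponent remains odd. The previous paragraph still applies to the legs $i$ and $j$. On each of them, $\sigma_e$ is the value of the function $\sigma$ of Lemma~\ref{lem:three} at a point of order $e$. That function is constant, so it cannot be even on one leg and odd on the other.
\end{proof}

\end{document}
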